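\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{document}
\begin{center}
{\large\bf Localization up to the Landau levels for the Landau Hamiltonian with Poisson point interactions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Landau Hamiltonian with point interactions on a Poisson configuration. If there is less than one impurity per flux quantum, we prove that the spectrum near the lowest Landau level is pure point and that, apart from the infinitely degenerate level itself, the eigenfunctions decay exponentially at a rate independent of the energy. The impurities may be identical. The same holds near the $n$-th level if there are fewer than $1/(n+1)$ impurities per flux quantum. For H\"older continuous couplings and a strong field, we obtain localization in the whole spectrum below any given Landau level. This extends the theorem of Dorlas, Macris and Pul\'e from the lattice to Poisson impurities.
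\end{abstract}

\section{Introduction}
Let $B>0$, and identify $\R^2$ with $\mathbb C$. The \textit{Landau Hamiltonian}
\[
H_0=(-i\nabla-\mathbf A)^2,\qquad \mathbf A(x)=\tfrac B2(-x_2,x_1),
\]
has the eigenvalues $E_n=(2n+1)B$ ($n=0,1,\ldots$), called the \textit{Landau levels}. We write $P_n$ for the eigenprojections. Each level holds $B/2\pi$ states per unit area, one for each flux quantum.

Let $\Gamma\subset\R^2$ be locally finite and let $\alpha=(\alpha_\gamma)_{\gamma\in\Gamma}$ be real. The operator $H=H_{\Gamma,\alpha}$ with \textit{point interactions} acts as $H_0$ on $\R^2\setminus\Gamma$. Its domain consists of those $u\in L^2(\R^2)$ for which $H_0u$, computed in $\mathcal D'(\R^2\setminus\Gamma)$, is square integrable, and which satisfy
\begin{equation}\label{bc}
u(x)=q_\gamma\Bigl(\alpha_\gamma-\frac1{2\pi}\log|x-\gamma|\Bigr)+o(1)\qquad(x\to\gamma)
\end{equation}
with some constant $q_\gamma$ at every $\gamma\in\Gamma$. A single impurity with coupling $\alpha$ creates one bound state below $E_0$ and one in each gap. Their energies solve $Q(E)=\alpha$, where
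\[
Q(E)=-\frac1{4\pi}\Bigl(\Psi\Bigl(\frac12-\frac E{2B}\Bigr)-2\Psi(1)+\log\frac B2\Bigr)
\]
and $\Psi$ is the digamma function. A function of $\Ran P_n$ which vanishes on $\Gamma$ is not affected by the impurities, so a Landau level can remain an eigenvalue.

The theory of the quantum Hall effect requires information on the states near the centre of a Landau band. For random scalar potentials, the classical localization theorems concern the band edges (see e.g.\ \cite{CH}). Point interactions give a model in which the centre can be reached. After their work \cite{DMP1} on the single-band approximation, Dorlas, Macris and Pul\'e proved the following.

\begin{theorem}[Dorlas--Macris--Pul\'e \cite{DMP2}]\label{thm_DMP}
Let $\Gamma=\Z^2$, and let the strengths (the reciprocals of suitably normalized couplings) be i.i.d.\ with a regular symmetric density on a bounded interval. Given $N$, let $B$ be sufficiently large. Then, almost surely, the spectrum below $E_N$ is pure point, the levels $E_0,\ldots,E_{N-1}$ are infinitely degenerate, and all other eigenfunctions in this range decay exponentially with uniformly bounded localization length.
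\end{theorem}

For dense impurities, one expects instead that the degenerate eigenvalue disappears and that the localization length diverges at the band centre. It is asked in \cite{DMP2} whether there are intermediate regimes.

The usual physical model has identical impurities at independent uniform positions, that is, on a Poisson configuration (see \cite{BGI}). Gedik--Bayindir \cite{GB} studied its single-band approximation numerically. They found no divergence of the localization length at low concentration, for example at $2/3$ of an impurity per flux quantum, and left open what happens at higher concentration. The closest rigorous result is due to Pul\'e--Scrowston \cite{PS2}. They prove localization for the single-band approximation in a strong field, with absolutely continuous random strengths and exactly one randomly placed impurity in each unit square. Their proof uses the fact that a cluster of impurities then has at most four points. For the Poisson configuration the survival of the degenerate level is known \cite{PS1,CLP}, but to our knowledge localization has not been proved at any density.

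There are two obstacles. First, a Poisson configuration contains arbitrarily large regions with more impurities than flux quanta, so the bounds used near the Landau level on a lattice fail. Second, for identical impurities there is no coupling constant over which to average. The method of Germinet--Hislop--Klein \cite{GHK} for Poisson potentials uses a bounded single-site potential of one sign and quantitative unique continuation, and does not cover the present model.

We work under the following assumption.

\begin{assumption}\label{ass_model}
$\Gamma$ is the Poisson configuration of intensity $\rho>0$. The couplings $\alpha_\gamma$ are i.i.d.\ with law $\nu$ and independent of $\Gamma$. One of the following holds.
\begin{itemize}
\item[\rm(a)] $\supp\nu$ is bounded. In particular, $\nu$ may be a point mass.
\item[\rm(b)] For some $C,\tau>0$, we have $\nu([s,s+t])\le Ct^\tau$ and $\nu(|\alpha|>t)\le Ct^{-\tau}$ for all $s\in\R$ and $t>0$.
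\end{itemize}
\end{assumption}

Case (b) includes the reciprocal of a bounded random variable with a bounded density. Under Assumption \ref{ass_model}, $H$ is self-adjoint and $\sigma(H)=\R$ almost surely (Proposition \ref{prop_sa}). Let $D_r(x)$ be the open disc of radius $r$ about $x$, let $D_r=D_r(0)$, and let $\chi_x$ be the indicator of $D_1(x)$.

\begin{definition}\label{def_loc}
We say $H$ is localized in a closed interval $I$ with rate $m>0$ if the following hold almost surely.
\begin{enumerate}
\item The spectrum of $H$ in $I$ is pure point.
\item Every $E_n\in I$ is an eigenvalue of infinite multiplicity, with eigenspace $\{f\in\Ran P_n;\ f|_\Gamma=0\}$.
\item Every other eigenvalue in $I$ has finite multiplicity, and its eigenfunctions satisfy $\|\chi_x\psi\|\le C_\psi e^{-m|x|}$.
\item For every compact interval $I'\subset I$ containing no Landau level and every $R>0$, there are random constants $C,c>0$ such that
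\[
\sup_{t\in\R}\|\chi_xe^{-itH}1_{I'}(H)1_{D_R}\|\le C\exp(-c|x|^{1/200})\qquad(x\in\R^2).
\]
\end{enumerate}
\end{definition}

The first theorem concerns the band centres.

\begin{theorem}\label{thm_main1}
Suppose Assumption \ref{ass_model} holds and $(n+1)\rho<B/2\pi$. Then there are $\delta,m>0$ such that $H$ is localized in $[E_n-\delta,E_n+\delta]$ with rate $m$.
\end{theorem}

\noindent
For $n=0$ the constant $B/2\pi$ is optimal: if $\rho>B/2\pi$, Jensen's formula shows that no non-zero element of $\Ran P_0$ vanishes on $\Gamma$, so (ii) fails. Thus, at the centre of the lowest band, the regime of Theorem \ref{thm_DMP} persists all the way up to one Poisson impurity per flux quantum, and no intermediate regime occurs below this density.

The second theorem concerns whole bands. Part (i) is the Poisson counterpart of Theorem \ref{thm_DMP}.

\begin{theorem}\label{thm_main2}
Suppose Assumption \ref{ass_model} holds.
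\begin{enumerate}
\item In case (b), fix $N$. If $\rho$ is sufficiently small for given $B$, or if $B$ is sufficiently large for given $\rho$, then $H$ is localized in $(-\infty,E_N]$ with rate $\sqrt B/10$.
\item In case (a), let $I$ be a compact interval such that $Q(E)\notin\supp\nu$ for every $E\in I$ which is not a Landau level. If $\rho$ is sufficiently small, then $H$ is localized in $I$ with rate $\sqrt B/10$.
\end{enumerate}
\end{theorem}

\noindent
For identical impurities, (ii) excludes only neighbourhoods of the single-impurity levels. We make no claim about those energies, nor about $E_n$ when $(n+1)\rho\ge B/2\pi$.

Let us describe the proof. As in \cite{DMP2}, the eigenvalue equation reduces to a matrix equation on $\Gamma$. At a Landau level the matrix is a Gram matrix with arbitrarily small eigenvalues. We bound it from below by a random diagonal matrix, whose very small entries form subcritical clusters. An Agmon weight which is constant on these clusters then gives decay of the inverse. Away from the level, we obtain a Wegner estimate by contracting all impurities of a bad region to its centre. In this limit the logarithmic singularity of the Green function makes the matrix invertible, and analyticity in the contraction parameter carries the bound back to typical configurations. The combination of Schur complements and Cartan-type estimates is due to Bourgain--Goldstein--Schlag \cite{BGS}, and Bourgain \cite{Bo} used it for Wegner estimates.

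Section 2 contains the reduction to a matrix. Section 3 gives the estimates near a Landau level, and section 4 the multiscale analysis. The theorems are proved in section 5. An elementary lemma on holomorphic functions is placed in the appendix.

We write $\jb x=(1+|x|^2)^{1/2}$ and $x\wedge y=\operatorname{Im}(x\bar y)$. Inner products are antilinear in the first variable. The constants $C,c>0$ may change from line to line. They do not depend on the length scales, on the energy within the interval considered, or on $\rho$ below a given bound. The symbol $C_\omega$ denotes an almost surely finite random constant. Finite subsets of $\Gamma$ always carry their couplings.

\section{Reduction to a random matrix}
\subsection{The Green function}
The dilation $x\mapsto(B/2)^{1/2}x$ reduces the problem to $B=2$. It multiplies the energies and $\rho$ by $2/B$, and adds $(4\pi)^{-1}\log(B/2)$ to each coupling. From now on $B=2$. Thus $E_n=4n+2$, and the hypothesis of Theorem \ref{thm_main1} is $(n+1)\pi\rho<1$.

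The magnetic translations $(\mathcal T_yf)(x)=e^{ix\wedge y}f(x-y)$ commute with $H_0$. The kernel of $P_n$ is $\pi^{-1}e^{ix\wedge y}e^{-u/2}L_n(u)$, where $u=|x-y|^2$ and $L_n$ is the Laguerre polynomial. The map
\begin{equation}\label{raise}
g\mapsto e^{-|z|^2/2}(\partial_z-\bar z)^ng(z)
\end{equation}
is a bijection from the entire functions with $e^{-|z|^2/2}g\in L^2$ onto $\Ran P_n$.

Put $a=1/2-E/4$, and let $\kappa=\kappa(E)$ be the reciprocal of Euler's gamma function at $a$. It is entire, and its zeros are simple and located at the Landau levels. The kernel of $(H_0-E)^{-1}$ is
\[
G_E(x,y)=\frac{e^{ix\wedge y}h_E(|x-y|^2)}{4\pi\kappa},\qquad h_E(u)=e^{-u/2}U(a,1,u),
\]
where $U$ is Kummer's function of the second kind (see \cite{DMP2}). We use the following properties, locally uniformly in $E$ \cite[13.2.9, 13.7.3]{DLMF}. First,
\begin{equation}\label{hlog}
h_E(u)=h^0_E(u)+h^1_E(u)\log u,\qquad h^0_E(0)=v:=4\pi\kappa Q,\qquad h^1_E(0)=-\kappa,
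\end{equation}
where $h^0,h^1$ are entire in $(E,u)$ and bounded by $Ce^{C|u|}$. Second, $U(a,1,u)=O(|u|^C)$ for $|u|\ge1$, $|\arg u|\le\pi/2$. In particular
\begin{equation}\label{hbound}
|h_E(u)|+|\partial_Eh_E(u)|\le C\bigl(1+\log_+(1/u)\bigr)e^{-u/4}\qquad(u>0).
\end{equation}
Moreover, $G_E(x,y)=-(2\pi)^{-1}\log|x-y|+Q(E)+o(1)$ as $x\to y$.

Define Hermitian matrices $M(E)$ and $W(E)=-4\pi\kappa M(E)$, indexed by $\Gamma$, by
\begin{align*}
M(\gamma,\gamma)&=\alpha_\gamma-Q(E),& M(\gamma,\gamma')&=-G_E(\gamma,\gamma'),\\
W(\gamma,\gamma)&=v-4\pi\kappa\alpha_\gamma,& W(\gamma,\gamma')&=e^{i\gamma\wedge\gamma'}h_E(|\gamma-\gamma'|^2)
\end{align*}
for $\gamma\ne\gamma'$. A subscript $X$ denotes the restriction to $X\times X$. A translation of $X$ conjugates $W_X$ by a diagonal unitary matrix. The matrix $W$ is regular at the Landau levels:
\begin{equation}\label{gram}
W(E_n)=(-1)^nn!\,\pi\,\Pi,\qquad \Pi(\gamma,\gamma'):=P_n(\gamma,\gamma').
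\end{equation}
For finite $X$, the resolvent identity gives
\begin{equation}\label{mono}
-(q,\partial_EM_X(E)q)=\Bigl\|\sum_{\gamma\in X}q_\gamma G_E(\cdot,\gamma)\Bigr\|^2.
\end{equation}

In case (b) we also treat unbounded intervals. In that case we replace $\kappa(E)$ by $\kappa(-2)=1$ in the definition $W=-4\pi\kappa M$ when $E<-2$. For $a>0$ we have
\[
4\pi|G_E(x,y)|=e^{-u/2}\int_0^\infty e^{-ut}\Bigl(\frac t{1+t}\Bigr)^a\frac{dt}t,
\]
which decreases in $a$. Hence the off-diagonal entries of $W(E)$ obey the bound in (\ref{hbound}) uniformly on every half-line $(-\infty,E_N]$.

\subsection{Self-adjointness and generalized eigenfunctions}
Put $d_\gamma=\min(1,\dist(\gamma,\Gamma\setminus\{\gamma\}))$. The Mecke formula and the Borel--Cantelli lemma give, almost surely,
\begin{equation}\label{as}
\begin{gathered}
\#(\Gamma\cap D_1(x))\le C_\omega\jb x,\qquad d_\gamma^{-1}\le C_\omega\jb\gamma^2,\qquad|\alpha_\gamma|\le C_\omega\jb\gamma^C,\\
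\sum_{\gamma\in\Gamma}\jb\gamma^{-3}d_\gamma^{-1}<\infty.
\end{gathered}
\end{equation}

Let $u,f\in L^2_{\rm loc}(\R^2)$ and $H_0u=f$ outside $\Gamma$. Then $H_0u=f+\sum q_\gamma\delta_\gamma$ in $\mathcal D'(\R^2)$, since derivatives of $\delta_\gamma$ are excluded by $u\in L^2_{\rm loc}$. The function $u-q_\gamma G_{-2}(\cdot,\gamma)$ is in $H^2$ near $\gamma$. Therefore
\[
u(x)=-(2\pi)^{-1}q_\gamma\log|x-\gamma|+u_\gamma+o(1),
\]
and (\ref{bc}) means $u_\gamma=\alpha_\gamma q_\gamma$. Let $\eta\in C_0^\infty(D_1)$ with $\eta(0)=1$. Testing against $\mathcal T_\gamma[\eta(\cdot/d_\gamma)]$ gives
\begin{equation}\label{charge}
|q_\gamma|\le Cd_\gamma^{-1}(\|\chi_\gamma u\|+\|\chi_\gamma f\|).
\end{equation}
For a second such pair $\tilde u,\tilde f$, with one of $u,\tilde u$ compactly supported, Green's formula reads
\begin{equation}\label{green}
(f,\tilde u)-(u,\tilde f)=\sum_\gamma(\overline{u_\gamma}\,\tilde q_\gamma-\overline{q_\gamma}\,\tilde u_\gamma).
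\end{equation}
We also note that a tempered distribution $\phi$ with $(H_0-E)\phi=0$ and $E\notin\sigma(H_0)$ vanishes, because $(H_0-E)^{-1}$ maps $C_0^\infty$ into the Schwartz space.

For $B=0$, the first two assertions below are due to Kaminaga--Mine--Nakano \cite{KMN}. We use their cut-off functions and their two-point argument.

\begin{proposition}\label{prop_sa}
Almost surely, $H$ is self-adjoint, $\sigma(H)=\R$, and $\jb x^{-3}(H-i)^{-1}$ is Hilbert--Schmidt.
\end{proposition}
\begin{proof}
Let $H_c$ be the restriction of $H$ to compactly supported functions. By (\ref{green}), $H_c$ is symmetric and $H_c^*=H$. It suffices to show that the closure of $H_c$ is $H$.

For small $R>0$, all components of $\bigcup_\gamma D_R(\gamma)$ are bounded almost surely \cite{MR}. As in \cite[section 2.2]{KMN}, mollify the indicator of the component of $D_k\cup\bigcup_\gamma D_R(\gamma)$ containing $D_k$. This gives $\eta_k\in C_0^\infty$ with $0\le\eta_k\le1$, $\eta_k=1$ on $D_{k-R}$, uniformly bounded first and second derivatives, and $\dist(\supp\nabla\eta_k,\Gamma)\ge R/2$. For $u$ in the domain of $H$,
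\[
H(\eta_ku)=\eta_kHu-(\Delta\eta_k)u-2i\nabla\eta_k\cdot(-i\nabla-\mathbf A)u.
\]
For a real Lipschitz function $\zeta$ compactly supported in $\R^2\setminus\Gamma$, integration by parts gives
\[
\|\zeta(-i\nabla-\mathbf A)u\|^2\le2\|\zeta Hu\|\|\zeta u\|+4\|u\nabla\zeta\|^2.
\]
Take $\zeta=1$ on $\supp\nabla\eta_k$, supported within $R/4$ of this set, with $|\nabla\zeta|\le4/R$. We conclude that $\eta_ku\to u$ in the graph norm. Thus $H$ is self-adjoint.

Fix $\alpha\in\supp\nu$ and $E\notin\sigma(H_0)$ with $Q(E)\ne\alpha$. There is $r>0$ with $|G_E(0,r)|=|\alpha-Q(E)|$. Then $M_X(E)$ is singular for the pair $X=\{0,r\}$ with both couplings equal to $\alpha$. By (\ref{mono}), the eigenvalues of $M_X$ decrease strictly with $E$. Hence every nearby marked pair has a bound state $\sum q_\gamma G_{E'}(\cdot,\gamma)$ with $E'$ near $E$. Almost surely, $\Gamma$ contains translates of such pairs which are arbitrarily far from all other points. Cutting off their bound states gives $E\in\sigma(H)$. A countable dense set of such $E$ gives $\sigma(H)=\R$.

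Finally, for $u=(H-i)^{-1}f$ we have
\[
u=(H_0+2)^{-1}(H+2)u+\sum_\gamma q_\gamma G_{-2}(\cdot,\gamma).
\]
The operator $\jb x^{-3}(H_0+2)^{-1}$ is Hilbert--Schmidt. By (\ref{charge}), the term indexed by $\gamma$, multiplied by $\jb x^{-3}$, is a rank one operator in $f$ of norm at most $C\jb\gamma^{-3}d_\gamma^{-1}$. These norms are summable by (\ref{as}).
\end{proof}

A \textit{generalized eigenfunction} is a function $\psi\ne0$ with $\jb x^{-3}\psi\in L^2$ which satisfies $H_0\psi=E\psi$ outside $\Gamma$ and (\ref{bc}) on $\Gamma$. For a sequence $q$ on $\Gamma$, put $\|q\|_*=\sup_\gamma\jb\gamma^{-5}|q_\gamma|$.

\begin{proposition}\label{prop_ef}
The following hold almost surely.
\begin{enumerate}
\item For every $f\in L^2$, almost every $E$ with respect to the spectral measure $\mu_f$ has a generalized eigenfunction.
\item The coefficients $q$ of a generalized eigenfunction satisfy $W(E)q=0$ and $\|q\|_*\le C_\omega\|\jb x^{-3}\psi\|$, locally uniformly in $E$. If $E$ is not a Landau level, then
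\begin{equation}\label{repr}
\psi=\sum_\gamma q_\gamma G_E(\cdot,\gamma).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By the Hilbert--Schmidt property, the $L^2$-valued measure $J\mapsto\jb x^{-3}1_J(H)f$ has finite variation on bounded sets. It is absolutely continuous with respect to $\mu_f$. Write its density as $\jb x^{-3}\psi_E$. Then $\psi_E\ne0$ for $\mu_f$-almost every $E$. For each $\phi$ in the domain of $H_c$, the spectral theorem gives $((H-E)\phi,\psi_E)=0$ almost everywhere. By separability the null set can be chosen independent of $\phi$. Now (\ref{green}) shows that $\psi_E$ is a generalized eigenfunction.

(ii) The bound follows from (\ref{as}) and (\ref{charge}). Hence $(H_0-E)\psi=\sum q_\gamma\delta_\gamma$ as tempered distributions. If $E\notin\sigma(H_0)$, this gives (\ref{repr}), and (\ref{bc}) becomes $M(E)q=0$. If $E=E_n$, testing against $P_n(\cdot,\gamma)$ gives $\Pi q=0$.
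\end{proof}

\section{Estimates near a Landau level}
In this section we fix $n$ and assume $\rho\le\rho_1$, where $(n+1)\pi\rho_1\le1-3\theta$ for some $\theta>0$.

\subsection{Products over the Poisson configuration}
For $w\ge2$, put
\[
F_w(z)=\prod_{\gamma\in\Gamma,\ 0<|\gamma|<w}\Bigl(1-\frac z\gamma\Bigr),\qquad
K_w=\sup_z|F_w(z)|^{n+1}e^{-(1-\theta)|z|^2/2}.
\]

\begin{lemma}\label{lem_prod}
For $T>0$, we have $\PP(K_w>e^T)\le C(\log w)\exp(-cT/\log w)$.
\end{lemma}
\begin{proof}
Let $0<p\le1$ and $\lambda(y)=\log|1-z/y|$. Then
\[
\EE|F_w(z)|^p=\exp\Bigl(\rho\int_{D_w}(e^{p\lambda}-1)\,dy\Bigr),\qquad e^{p\lambda}-1\le p\lambda+p^2\lambda^2(1+e^\lambda).
\]
The mean of $\lambda$ on the circle $|y|=r$ is $\log_+(|z|/r)$, so $\int_{D_w}\lambda\,dy\le\pi|z|^2/2$. By scaling,
\[
\int_{D_w}\lambda^2(1+e^\lambda)\,dy\le C|z|^2\bigl(1+\log_+(w/|z|)\bigr)\le C(1+|z|^2)\log w.
\]
Take $p=(n+1)p'$ with $p'=c/\log w$ and $c$ small. Then
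\[
\EE|F_w(z)|^p\le C\exp\bigl(p'(1-2\theta)|z|^2/2\bigr).
\]
Since $|F_w|^p$ is subharmonic, the mean value inequality on unit discs gives
\[
K_w^{p'}\le C\int|F_w(z)|^pe^{-p'(1-3\theta/2)|z|^2/2}\,dz.
\]
Thus $\EE K_w^{p'}\le C/p'$, and Markov's inequality gives the assertion.
\end{proof}

The next statement is known for $n=0$ \cite{PS1,CLP}, and the passage to higher levels by multiple zeros is taken from \cite{DMP2}. We include the short proof.

\begin{corollary}\label{cor_deg}
Almost surely, $\{f\in\Ran P_n;\ f|_\Gamma=0\}$ has infinite dimension.
\end{corollary}
\begin{proof}
Let $w$ run through the powers of $2$. Put $b_w=\sum_{1\le|\gamma|<w}\gamma^{-1}$ and $\sigma_k(w)=\sum_{|\gamma|\ge w}\gamma^{-k}$ for $k\ge2$, summing over dyadic annuli. These variables are centred, with variances at most $C\log w$ and $Cw^{2-2k}$. The formulas
\[
F(z)=F_w(z)\exp\Bigl(zb_w-\sum_{k\ge2}\frac{\sigma_k(w)}kz^k\Bigr)\qquad(|z|\le w/2)
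\]
are consistent, and define a non-zero entire function vanishing on $\Gamma$. The supremum of the modulus of the exponent has expectation at most $Cw\sqrt{\log w}$. By the Borel--Cantelli lemma, this supremum is at most $w^{3/2}$, and $K_w\le e^w$, for all large $w$. Hence
\[
|F(z)|^{n+1}\le C_\omega\exp\bigl((1-\theta)|z|^2/2+C|z|^{3/2}\bigr).
\]
Now apply (\ref{raise}) to $z^jF^{n+1}$ for $j=0,1,\ldots$.
\end{proof}

\subsection{Decay of the inverse matrix}
Here and in section 4, the two length scales are related by $L=\ell^{100}$. We call $X\subset\Gamma\cap D_L$ \textit{tame} if
\begin{itemize}
\item each unit disc contains at most $\ell$ points of $X$,
\item the mutual distances in $X$ are at least $e^{-\ell}$, and
\item $|\alpha_\gamma|\le e^{\ell/2}$ on $X$.
\end{itemize}
The set $\Gamma\cap D_L$, and hence each of its subsets, is tame with probability at least $1-CL^2e^{-c\ell}$. For large $\ell$, a tame set satisfies
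\begin{equation}\label{tame}
\#X\le L^3,\qquad|W(\gamma,\gamma')|\le\ell^2e^{-|\gamma-\gamma'|}\quad(\gamma\ne\gamma').
\end{equation}

\begin{proposition}\label{prop_LL}
Let $\ell$ be sufficiently large. Outside an event of probability $L^{-2000}$, for every $X\subset\Gamma\cap D_L$ and $|E-E_n|\le e^{-\ell}$, the matrix $W_X(E)$ is invertible and
\[
|W_X(E)^{-1}(\gamma,\gamma')|\le\exp\bigl(\ell/2-L^{-1/4}|\gamma-\gamma'|\bigr).
\]
\end{proposition}
\begin{proof}
Put $w=(\log L)^2$. For $\gamma\in\Gamma$, let $F_\gamma$ and $K_\gamma\ge1$ be the quantities $F_w$ and $K_w$ of the translated configuration $\Gamma-\gamma$. Call $\gamma\in\Gamma\cap D_L$ \textit{bad} if $K_\gamma>L^{1/100}$. Let $O$ and $O^+$ be the unions of the discs of radius $w$ and $2w$ about the bad points.

\textit{Step 1: the exceptional event.} We claim that the following hold outside an event whose probability is smaller than any power of $1/L$.
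\begin{enumerate}
\item $\Gamma\cap D_L$ is tame and has at most $w$ points in each unit disc.
\item $K_\gamma\le e^{w/4}$ for all $\gamma\in\Gamma\cap D_L$.
\item Every component of $O^+$ has diameter at most $w^3$.
\end{enumerate}
The first is a Poisson tail bound. The second follows from Lemma \ref{lem_prod} and the Mecke formula.

For the third, tile the plane by squares of side $w$. By Lemma \ref{lem_prod}, a square contains a bad point with probability at most
\[
p=Cw^2(\log w)\exp(-c\log L/\log w),
\]
which tends to $0$. This event depends only on the surrounding $3\times3$ block. A component of diameter greater than $w^3$ yields a chain of $\lceil w\rceil$ distinct such squares, with consecutive indices at $\ell^\infty$-distance at most $5$. At least one ninth of these squares have disjoint blocks. So the probability is at most $CL^2(121p^{1/9})^w$, which proves the claim.

\textit{Step 2: a diagonal lower bound.} Let $f_\gamma\in\Ran P_n$ be obtained by applying (\ref{raise}) to $z^nF_\gamma^{n+1}/n!$ and then applying $\mathcal T_\gamma$. Then $f_\gamma(\gamma)=1$, and $f_\gamma$ vanishes at all other points of $\Gamma\cap D_w(\gamma)$. Cauchy's estimates give
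\[
|f_\gamma(x)|\le CK_\gamma e^{-\theta|x-\gamma|^2/4}.
\]
For $q\in\mathbb C^X$ put $\phi=\sum q_\gamma P_n(\cdot,\gamma)$. Then $\|\phi\|^2=(q,\Pi_Xq)$ and $(f_\gamma,\phi)=\sum_{\gamma'}\overline{f_\gamma(\gamma')}q_{\gamma'}$. Therefore
\[
K_\gamma^{-1}|q_\gamma|\le C\int e^{-\theta|x-\gamma|^2/4}|\phi(x)|\,dx+Ce^{-\theta w^2/4}\sum_{\gamma'}|q_{\gamma'}|.
\]
Square and sum over $\gamma$. By (i) the right side is at most $Cw\|\phi\|^2+CL^6e^{-\theta w^2/2}\|q\|^2$. By (ii) the last term can be absorbed on the left. Thus
\begin{equation}\label{hardy}
(q,\Pi_Xq)\ge\frac cw\sum_{\gamma\in X}K_\gamma^{-2}|q_\gamma|^2.
\end{equation}

\textit{Step 3: a weight which is constant on the clusters.} Let $\operatorname{d}(x,y)$ be the infimum, over paths from $x$ to $y$, of the length of the part outside $O$. Consider a path whose endpoints are at least $2w^3$ apart. By (iii), it either avoids $O$, or meets both $O$ and the complement of $O^+$. In both cases it has length at least $w$ outside $O$. Hence
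\begin{equation}\label{metric}
\frac{|x-y|}{2w^2}-w\le\operatorname{d}(x,y)\le|x-y|.
\end{equation}
Fix $\gamma_0\in X$, and put $\mu=L^{-1/50}$ and $g=\mu\operatorname{d}(\cdot,\gamma_0)$. Then
\[
\operatorname{Re}(q,e^g\Pi_Xe^{-g}q)\ge(q,\Pi_Xq)-\sum_\gamma\beta_\gamma|q_\gamma|^2,
\]
where
\[
\beta_\gamma=\sum_{\gamma'\in X}\bigl(\cosh(g(\gamma)-g(\gamma'))-1\bigr)|\Pi(\gamma,\gamma')|.
\]
We always have $\beta_\gamma\le C\mu^2w$. If $\gamma$ is bad, then $g$ is constant on $D_w(\gamma)$, so $\beta_\gamma\le Cwe^{-w^2/4}$. Using $K_\gamma\le L^{1/100}$ when $\gamma$ is not bad, and (ii) when it is, we get $\beta_\gamma\le(c/2w)K_\gamma^{-2}$ with the constant $c$ of (\ref{hardy}). It follows that
\[
\operatorname{Re}(q,e^g\Pi_Xe^{-g}q)\ge e^{-w}\|q\|^2.
\]
By (\ref{hbound}) and tameness, $e^g(W_X(E)-W_X(E_n))e^{-g}$ has norm at most $CL^3e^{-\ell/2}$, which is much smaller than $e^{-w}$. By (\ref{gram}) we obtain $\|e^gW_X(E)^{-1}e^{-g}\|\le Ce^w$. The $(\gamma,\gamma_0)$ entry and (\ref{metric}) give
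\[
|W_X(E)^{-1}(\gamma,\gamma_0)|\le Ce^{2w}\exp\bigl(-\mu|\gamma-\gamma_0|/2w^2\bigr),
\]
which implies the assertion.
\end{proof}

\section{Multiscale analysis}
Throughout sections 4 and 5 we assume the following.

\begin{assumption}\label{ass_I}
$I$ is a closed interval bounded above, and $\rho\le\rho_1$, where $(n+1)\pi\rho_1<1$ whenever $E_n\in I$. In case (a), $I$ is compact and $Q(E)\notin\supp\nu$ for all $E\in I\setminus\sigma(H_0)$.
\end{assumption}

For a matrix $T$ indexed by subsets of a finite set $X$, and $m\ge0$, put
\[
N_m(T)=\max_{\gamma,\gamma'}e^{m|\gamma-\gamma'|}|T(\gamma,\gamma')|.
\]
Then $N_m(TT')\le(\#X)N_m(T)N_m(T')$.

\begin{definition}
A finite set $X$ is $(L,m)$-good at $E$ if $W_X(E)$ is invertible and $N_m(W_X(E)^{-1})\le\exp(L^{1/2})$. The empty set is good. We say $\mathcal P(E,L,m)$ holds if, for every Borel set $S$ contained in a disc of radius $L$,
\[
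\PP\bigl(\Gamma\cap S\text{ is not $(L,m)$-good at }E\bigr)\le L^{-1000}.
\]
\end{definition}

\noindent
Allowing arbitrary sets $S$ lets us remove regions without introducing a new class of shapes. The goal of this section is the following induction step.

\begin{proposition}\label{prop_step}
There is $\ell_0$ such that, for $\ell\ge\ell_0$, $E\in I$ and $4\ell^{-1/2}\le m\le1$, the property $\mathcal P(E,\ell,m)$ implies $\mathcal P(E,L,m')$, where $L=\ell^{100}$ and $m'=m-4\ell^{-1/2}$.
\end{proposition}

In the rest of the section, $\ell$ is large, $E$ is fixed and $\mathcal P(E,\ell,m)$ holds. By translation invariance we may take $S\subset D_L$. We write $X=\Gamma\cap S$.

\subsection{Removal of the bad regions}
We begin with a standard consequence of the resolvent identity.

\begin{lemma}\label{lem_glue}
Let $Y$ be tame, and suppose $Y\cap D_\ell(x)$ is $(\ell,m)$-good for all $x\in\Z^2$. Then $W_Y$ is invertible and $N_{m'}(W_Y^{-1})\le2\exp(\ell^{1/2})$.
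\end{lemma}
\begin{proof}
Let $W_Yu=b$. For $\gamma\in Y$ choose $x\in\Z^2$ with $|x-\gamma|\le1$, and put $V=Y\cap D_\ell(x)$. Then
\begin{equation}\label{res}
u(\gamma)=\sum_{y\in V}W_V^{-1}(\gamma,y)\Bigl(b(y)-\sum_{z\in Y\setminus V}W(y,z)u(z)\Bigr).
\end{equation}
Since $\#V\le\ell^4$, (\ref{tame}) shows that the coefficient of $u(z)$ is bounded by $\ell^6\exp(\ell^{1/2}-m|\gamma-z|)$. Moreover $|\gamma-z|\ge\ell-1$. For $\gamma_0\in Y$, put $s=\max_\gamma e^{m'|\gamma-\gamma_0|}|u(\gamma)|$. If $b=\delta_{\gamma_0}$, then
\[
s\le e^{\ell^{1/2}}+L^3\ell^6e^{\ell^{1/2}-4\ell^{-1/2}(\ell-1)}s\le e^{\ell^{1/2}}+s/2.
\]
If $b=0$, the same estimate gives $s=0$.
\end{proof}

A \textit{hole} is a disc $D_r(c)$ with $c\in\Z^2\cap D_{2L}$ and $r\in\ell^{-3}\Z\cap[\ell,R]$, where $R=10^{450}\ell$. It is \textit{clear} if $X$ has no point with $r\le|x-c|<r+\ell^{-3}$. A \textit{system} is a family of fewer than $150$ holes with mutual distances at least $1$. There are at most $L^3$ holes and at most $L^{450}$ systems.

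\begin{lemma}\label{lem_holes}
Outside an event of probability $L^{-1050}$, if $X$ is tame, there is a system of clear holes, with union $\Omega$, such that $(X\setminus\Omega)\cap D_\ell(x)$ is $(\ell,m)$-good for all $x\in\Z^2$.
\end{lemma}
\begin{proof}
Start with $\Omega_0=\emptyset$. Suppose $j\le150$ and $\Omega_{j-1}$ is the union of at most $j-1$ clear holes, with mutual distances at least $1$ and radii at most $R_{j-1}=10^{3(j-1)}\ell$. If it has the required property, stop. Otherwise choose $x_j\in\Z^2$ such that $(X\setminus\Omega_{j-1})\cap D_\ell(x_j)$ is not good.

An annulus of width $1$ and radius $O(\ell)$ contains $O(\ell^2)$ points of $X$. So every unit interval in $[\ell,R]$ contains the radius of a clear hole about $x_j$. Choose such a radius in each of the intervals
\[
\ell+i(2R_{j-1}+5)+[0,1],\qquad i=0,\ldots,149.
\]
An old hole is at distance less than $1$ from at most one of the resulting circles. Hence one of these radii, $r_j\le R_j$, has the property that each old hole is either contained in $D_{r_j}(x_j)$ or at distance at least $1$ from it. Put $\Omega_j=\Omega_{j-1}\cup D_{r_j}(x_j)$.

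For a deterministic sequence $(x_j,r_j)_{j\le150}$, the sets $S\cap D_\ell(x_j)\setminus\Omega_{j-1}$ are disjoint. So the probability that none of their configurations is good is at most $\ell^{-1000\cdot150}=L^{-1500}$. There are at most $L^{450}$ sequences. Thus, except with probability $L^{-1050}$, the procedure stops with fewer than $150$ holes.
\end{proof}

Given a system with union $\Omega$, put $Y=X\setminus\Omega$, $Z=X\cap\Omega$ and $N=\#Z$. If $X$ is tame, then $N\le C\ell^3$. When $W_Y$ is invertible, let
\[
A=W_Z-W_{ZY}W_Y^{-1}W_{YZ}
\]
be the Schur complement, with $\det A=1$ if $Z=\emptyset$.

\subsection{Contraction of the impurities}
The next lemma takes the place of the Wegner estimate in case (a). Only the randomness of the positions is used.

\begin{lemma}\label{lem_collapse}
In case (a), suppose $|\kappa(E)|\ge e^{-2\ell}$, and fix a system. The probability that $X$ is tame, the holes are clear, $\|W_Y^{-1}\|\le e^\ell$, and $|\det A|<\exp(-\ell^{32})$ is at most $e^{-\ell}$.
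\end{lemma}
\begin{proof}
Condition on $Y$. We may assume that $Y$ is tame, the holes are clear, and $\|W_Y^{-1}\|\le e^\ell$. Fix the numbers $N_i$ of points in the holes $D_{r_i}(c_i)$, with $1\le N=\sum N_i\le C\ell^3$, and fix their couplings. We shall show that the positions for which $X$ is tame and $|\det A|<\exp(-\ell^{32})$ have normalized Lebesgue measure at most $e^{-\ell^3/2}$ in $\prod_iD_{r_i}(c_i)^{N_i}$. This suffices, because the conditional probability is then at most
\[
e^{-\ell^3/2}\sum_{(N_i)}\prod_i\frac{(\rho\pi r_i^2)^{N_i}}{N_i!}\le e^{C\ell^2-\ell^3/2}.
\]

Write the positions as
\[
x_j=c_{i(j)}+t\xi_j,\qquad t=e^{-s},\quad s>0,\qquad\max_j|\xi_j|/r_{i(j)}=1.
\]
The normalized measure is the product of a probability measure in $\xi$ and $2Ne^{-2Ns}ds$. Fix $\xi$. By tameness we may assume $|\xi_j-\xi_k|\ge e^{-\ell}$ for distinct points in the same hole. We regard $A=A(s)$ as a function of $s$.

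\textit{Step 1: analytic continuation.} Write a point of $Y$ as $c+t\xi$ with $c$ the point itself and $\xi=0$. Conjugate $W_X$ by the diagonal matrix with entries $e^{-it\xi\wedge c}$. This changes neither $W_Y$ nor $\det A$. The entry between distinct points $c+t\xi$ and $c'+t\xi'$ becomes
\begin{equation}\label{entry}
\exp\bigl(ic\wedge c'-it(\xi+\xi')\wedge d+it^2\xi\wedge\xi'\bigr)\,h_E(u),\qquad u=(d+t\zeta)(\bar d+t\bar\zeta),
\end{equation}
where $d=c-c'$ and $\zeta=\xi-\xi'$. We let $s$ be complex with $\operatorname{Re}s>-\ell^{-5}$, so that $|t|\le2$.

For two points of the same hole, $d=0$ and $\log u=\log|\zeta|^2-2s$. In all other cases the separation and clearness of the holes give $|t\zeta/d|\le1-c\ell^{-4}$. Then
\[
\log u=\log|d|^2+\log(1+t\zeta/d)+\log(1+t\bar\zeta/\bar d)
\]
is holomorphic in $s$. Except for the constant entries of $W_Y$, it is bounded by $C\log L$. By (\ref{hlog}), all entries are therefore holomorphic in $s$.

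Consider an entry involving a point of $Z$. If $|d|\le100R$, then $|u|\le C\ell^2$, and (\ref{entry}) is bounded by $e^{C\ell^2}|s+2|$. The factor $|s+2|$ is needed only within one hole. If $|d|>100R$, then $\operatorname{Re}u\ge0.9|d|^2$, while the first factor of (\ref{entry}) is at most $e^{0.05|d|^2}$, so the entry is bounded by $C$. Thus the entries of $A(s)$ are bounded by $e^{C\ell^2}|s+2|$, and
\[
F(s):=e^{-\ell^6}(s+2)^{-N}\det A(s)
\]
is holomorphic with $|F|\le1$ on the half-plane.

\textit{Step 2: one value of $s$.} Let $s\in[\ell^5/2,\ell^5]$, so that all points of a hole are extremely close to its centre. The entries between different holes and the term $W_{ZY}W_Y^{-1}W_{YZ}$ have total norm at most $e^{-\ell^2/5}$, by (\ref{hbound}). By (\ref{hlog}) and (\ref{entry}), the block of the $i$-th hole equals
\begin{equation}\label{block}
(v+2\kappa s)J-2\kappa s\,\mathbf 1+\kappa T
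\end{equation}
up to an error of norm $e^{-\ell^5/2}$. Here $J$ is the $N_i\times N_i$ matrix with all entries $1$, $\mathbf 1$ is the identity, $T_{jj}=-4\pi\alpha_j$, and $T_{jk}=-\log|\xi_j-\xi_k|^2$ for $j\neq k$. Thus $\|T\|\le C\ell^4$.

If $N_i=1$, then (\ref{block}) equals $v-4\pi\kappa\alpha_j$. This continuous function has no zero on the compact set $I\times\supp\nu$, by Assumption \ref{ass_I} and (\ref{gram}). So its modulus is at least $c$.

If $N_i\ge2$, the first two terms of (\ref{block}) form a Hermitian matrix with eigenvalues $-2\kappa s$ and $2\kappa(N_i-1)(s-s_i)$, for some real $s_i$. There are fewer than $150$ holes, so we can choose $s_*\in[\ell^5/2,\ell^5]$ with $|s_*-s_i|\ge\ell^5/1200$ for all $i$. At $s=s_*$ these eigenvalues dominate $\kappa T$, and all singular values of (\ref{block}) are at least $|\kappa|$.

Consequently all singular values of $A(s_*)$ are at least $e^{-3\ell}$, and $|F(s_*)|\ge\exp(-2\ell^6)$.

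\textit{Step 3: most values of $s$.} The map $z=(s-s_*)/(s+s_*+2\ell^{-5})$ sends the half-plane onto the unit disc. On $[0,\ell^5]$ we have $|z|\le1-\ell^{-11}$ and $dz/ds\ge\ell^{-6}$. Apply Lemma \ref{lem_cartan} with $T=2\ell^6$, $\delta=\ell^{-11}$ and $\epsilon=e^{-\ell^3}$. We obtain
\[
|\det A(s)|\ge|F(s)|\ge\exp(-C\ell^{31})\ge\exp(-\ell^{32})
\]
for all $s\in[0,\ell^5]$ outside a set of length $C\ell^{23}e^{-\ell^3}$. This set and $(\ell^5,\infty)$ together have measure at most $e^{-\ell^3/2}$ with respect to $2Ne^{-2Ns}ds$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_step}}
\begin{proof}
We may assume that $X$ is tame. Suppose first that we are in case (b), with $E<-2$ and $|Q(E)|>e^\ell$. The diagonal entries of $W_X$ then have modulus at least $e^\ell$. By (\ref{tame}), the Neumann series converges in the norm $N_1$, and $X$ is good. In all remaining cases $N_1(W_X)\le e^{2\ell}$.

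Take the system given by Lemma \ref{lem_holes}. Lemma \ref{lem_glue} gives $N_{m'}(W_Y^{-1})\le2\exp(\ell^{1/2})$. Hence $\|W_Y^{-1}\|\le e^\ell$ and $N_{m'}(A)\le e^{5\ell}$. We claim that
\begin{equation}\label{det}
|\det A|\ge\exp(-\ell^{32})
\end{equation}
outside an event of probability $L^{-1050}$. Since $A^{-1}$ is a block of $W_X^{-1}$ and $N\le C\ell^3$, the bound $\|W_X^{-1}\|\le e^{3\ell}$ is sufficient for (\ref{det}). As in \cite{PS2}, we distinguish whether or not $E$ is exponentially close to a Landau level.

If $E$ is within $e^{-\ell}$ of a Landau level, then this level belongs to $I$, and Proposition \ref{prop_LL} gives $\|W_X^{-1}\|\le e^\ell$. Otherwise $|\kappa|\ge e^{-2\ell}$. In case (a), the claim follows from Lemma \ref{lem_collapse} and a union bound over the systems.

In case (b) we use Stollmann's lemma \cite{St}. It states that, if $\Phi:\R^k\to\R$ is non-decreasing in each variable and $\Phi(\alpha+t(1,\ldots,1))\ge\Phi(\alpha)+t$ for $t\ge0$, then
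\[
\nu^{\otimes k}(s<\Phi<s+t)\le k\sup_{s'}\nu([s',s'+t]).
\]
Given the positions, this applies to each ordered eigenvalue of $M_X$. Thus $\|M_X^{-1}\|\le e^\ell$, and so $\|W_X^{-1}\|\le e^{3\ell}$, except with probability $CL^6e^{-\tau\ell}$. This proves the claim.

By Cramer's rule, $A^{-1}(\gamma,\gamma')\det A$ is a signed sum of at most $N!$ products of $N-1$ entries of $A$. For $\gamma\ne\gamma'$, each product contains the entries along a path joining $\gamma$ and $\gamma'$. By the triangle inequality and (\ref{det}),
\[
N_{m'}(A^{-1})\le N!\,e^{5\ell N}\exp(\ell^{32})\le\exp(2\ell^{32}).
\]
The blocks of $W_X^{-1}$ are $A^{-1}$, $-A^{-1}W_{ZY}W_Y^{-1}$ and its adjoint, and
\[
W_Y^{-1}+W_Y^{-1}W_{YZ}A^{-1}W_{ZY}W_Y^{-1}.
\]
Therefore $N_{m'}(W_X^{-1})\le\exp(3\ell^{32})\le\exp(L^{1/2})$. The excluded events have total probability less than $L^{-1000}$.
\end{proof}

\section{Localization}
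\subsection{Elimination of the energy}
We pass from estimates at fixed energy to localization by comparing with finite-volume eigenvalues, in the manner of Bourgain--Kenig \cite{BK}. The derivation of dynamical localization from products of local norms follows \cite{GK}.

\begin{proposition}\label{prop_loc}
Let $L_0\ge2$, $L_{k+1}=L_k^{100}$ and $0<m\le1$. If $\mathcal P(E,L_k,m)$ holds for all $E\in I$ and all $k$, then $H$ is localized in $I$ with rate $m/6$.
\end{proposition}
\begin{proof}
Fix a compact interval $I'\subset I$ containing no Landau level. Countably many such intervals suffice. We write $\ell=L_k$, and `good' means $(\ell,m)$-good. The assertions below hold for $k\ge k_0(\omega,I')$, uniformly in $E\in I'$ and in the solutions $q$ of $W(E)q=0$ with $\|q\|_*<\infty$. Constants may depend on $I'$.

\textit{Step 1: decay in a good region.} By (\ref{hbound}) and (\ref{as}), for $y\in\Gamma\cap D_{\ell^{202}}$,
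\begin{equation}\label{rows}
\sum_{z\in\Gamma}|W(y,z)|e^{2|y-z|}\jb z^5\le\ell^C.
\end{equation}
Likewise, if $V\subset\Gamma\cap D_{\ell^{202}}$, then $N_1(W_V(E)-W_V(E'))\le\ell^C|E-E'|$ on $I'$. Put $\epsilon_k=\exp(-3\ell^{1/2})$. If $V$ is good at $E'$ and $|E-E'|\le\epsilon_k$, the Neumann series gives $N_m(W_V(E)^{-1})\le2\exp(\ell^{1/2})$.

Let $\mathcal A\subset D_{\ell^{201}}$ be open. Suppose that $\Gamma\cap D_\ell(x)$ is good at such an $E'$ for every $x\in\Z^2$ with $\dist(x,\mathcal A)\le1$. We claim that
\begin{equation}\label{decay}
|q_\gamma|\le\jb\gamma^5e^{-m\varphi(\gamma)/2}\|q\|_*,\qquad\varphi:=\dist(\cdot,\R^2\setminus\mathcal A).
\end{equation}
Put $s=\sup_\gamma\jb\gamma^{-5}e^{m\varphi(\gamma)/2}|q_\gamma|$, which is finite. For $\gamma\in\mathcal A$, use (\ref{res}) with $Y=\Gamma$ and $b=0$. In that formula,
\[
-m|\gamma-y|+\tfrac m2|\gamma-z|\le|y-z|-\tfrac m2(\ell-1).
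\]
So, by (\ref{rows}), the term of the supremum indexed by $\gamma$ is at most
\[
\ell^C\exp\bigl(\ell^{1/2}-m(\ell-1)/2\bigr)s\le s/2.
\]
The terms with $\gamma\notin\mathcal A$ are at most $\|q\|_*$. This proves (\ref{decay}).

\textit{Step 2: two almost sure events.} For $1\le j\le\ell$, put
\[
\mathcal A_j=\{x;\ ||x|-10j\ell|<3\ell-1\},\qquad X_j=\Gamma\cap D_{10j\ell}.
\]
For fixed $E'$, consider the event that some $\Gamma\cap D_\ell(x)$ with $x\in\Z^2$ and $\dist(x,\mathcal A_j)\le1$ is not good. These events are independent in $j$, and each has probability at most $e^{-2}$. Take a union bound over an $\epsilon_k$-net of $I'$, and apply the Borel--Cantelli lemma. For large $k$, every $E\in I'$ then has some $j$ for which (\ref{decay}) applies with $\mathcal A=\mathcal A_j$.

Let $\Sigma_k$ consist of the endpoints of $I'$ and of the energies in $I'$ at which some $M_{X_j}$ is singular. By (\ref{mono}), (\ref{charge}) and (\ref{as}),
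\begin{equation}\label{slope}
\partial_EM_{X_j}\le-\ell^{-C}\quad\text{on }I'.
\end{equation}
Each ordered eigenvalue therefore vanishes at most once, and $\#\Sigma_k\le\ell^8$ for large $k$. The set $\Sigma_k$ depends only on $\Gamma\cap D_{10\ell^2}$. Condition on this configuration. The probability that $\#\Sigma_k\le\ell^8$, and that $\Gamma\cap D_\ell(x)$ is not good for some $E'\in\Sigma_k$ and some $x\in\Z^2$ with $11\ell^2\le|x|\le2\ell^{201}$, is at most $C\ell^{8+402-1000}$. This is summable in $k$.

Hence, for large $k$, (\ref{decay}) applies to $\mathcal A=\{12\ell^2<|x|<\ell^{201}\}$ whenever $\dist(E,\Sigma_k)\le\epsilon_k$. It gives
\begin{equation}\label{outer}
|q_\gamma|\le e^{-m|\gamma|/5}\|q\|_*\qquad(24\ell^2\le|\gamma|\le\ell^{201}/2).
\end{equation}

\textit{Step 3: an alternative.} We show that either
\begin{equation}\label{inner}
\|q\|_{\ell^2(X_1)}\le e^{-m\ell/6}\|q\|_*,
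\end{equation}
or $\dist(E,\Sigma_k)\le\epsilon_k$, in which case (\ref{outer}) holds.

Choose $j$ as in Step 2. The vector $W_{X_j}(q|_{X_j})$ has the entries $-\sum_{z\notin X_j}W(y,z)q_z$. Use (\ref{decay}) for $|z|\le(10j+2)\ell$, and (\ref{rows}) for the remaining $z$. We see that its norm is at most $e^{-m\ell/3}\|q\|_*$. If (\ref{inner}) fails, $M_{X_j}(E)$ therefore has an eigenvalue of modulus at most $Ce^{-m\ell/6}$. By (\ref{slope}),
\[
\dist(E,\Sigma_k)\le e^{-m\ell/7}\le\epsilon_k.
\]

\textit{Step 4: the energies in $I'$.} Let $\psi$ be a generalized eigenfunction with $E\in I'$. By Proposition \ref{prop_ef}, its sequence $q$ is a non-zero solution with $\|q\|_*<\infty$. Thus (\ref{inner}) fails for all large $k$. The ranges in (\ref{outer}) cover a neighbourhood of infinity, so (\ref{repr}) gives $\|\chi_x\psi\|\le C_\psi e^{-m|x|/6}$. In particular $\psi$ is an eigenfunction. Proposition \ref{prop_ef} (i) now shows that the spectrum in $I$ is pure point.

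For such an eigenvalue, $\dist(E,\Sigma_k)\le\epsilon_k$ for all $k\ge k_1(E)$. So (\ref{outer}) holds for all these $k$ and for every solution at this energy. A solution which vanishes in a sufficiently large fixed disc then satisfies $\|q\|_*\le\|q\|_*/2$, and is zero. Hence the multiplicity is finite.

Let $50\ell^2\le|x|\le50\ell^{200}$. By (\ref{repr}), the bound (\ref{inner}) implies $\|1_{D_\ell}\psi\|\le e^{-m\ell/8}\|q\|_*$, and (\ref{outer}) implies $\|\chi_x\psi\|\le e^{-m\ell/8}\|q\|_*$. In either case,
\[
\|1_{D_\ell}\psi\|\,\|\chi_x\psi\|\le e^{-m\ell/9}\|\jb\cdot^{-3}\psi\|^2.
\]
Sum over an orthonormal eigenbasis of $\Ran1_{I'}(H)$. This gives
\[
\sup_t\|\chi_xe^{-itH}1_{I'}(H)1_{D_\ell}\|\le e^{-m\ell/9}\|\jb\cdot^{-3}1_{I'}(H)\|_{\rm HS}^2.
\]
The right side is finite by Proposition \ref{prop_sa}. Since $\ell\ge(|x|/50)^{1/200}$, Definition \ref{def_loc} (iv) follows.

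\textit{Step 5: the Landau levels.} Let $E_n\in I$ and $H\psi=E_n\psi$. Then $W(E_n)q=0$ and $\|q\|_*<\infty$. Almost surely, $V=\Gamma\cap D_\ell$ is good at $E_n$ for all large $k$. The bound (\ref{rows}) also holds at $E_n$. So (\ref{res}) gives, for fixed $\gamma$,
\[
|q_\gamma|\le\ell^C\exp\bigl(\ell^{1/2}-m(\ell-|\gamma|)\bigr)\|q\|_*\to0\qquad(k\to\infty).
\]
Thus $q=0$. Consequently $\psi\in\Ran P_n$, and $\psi|_\Gamma=0$ by (\ref{bc}). Conversely, every such function is an eigenfunction. The multiplicity is infinite by Corollary \ref{cor_deg}.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm_main1}]
Since $|Q(E)|\to\infty$ as $E\to E_n$, Assumption \ref{ass_I} holds with $\rho_1=\rho$ for a small compact neighbourhood $I_0$ of $E_n$. Let $\ell_0$ be given by Proposition \ref{prop_step} for $I_0$. Take $L_0\ge\ell_0$ large, and put
\[
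\delta=\exp(-L_0^{1/100}),\qquad I=[E_n-\delta,E_n+\delta]\subset I_0.
\]
Proposition \ref{prop_LL} gives $\mathcal P(E,L_0,L_0^{-1/4})$ for all $E\in I$. For large $L_0$ we have $4\sum_kL_k^{-1/2}\le L_0^{-1/4}/2$. So Proposition \ref{prop_step} gives $\mathcal P(E,L_k,L_0^{-1/4}/2)$ for all $k$ and all $E\in I$. Proposition \ref{prop_loc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main2}]
First fix $B$, and scale to $B=2$. Let $I$ be the interval in the statement, and choose $\rho_1$ as in Assumption \ref{ass_I}. Take $L_0\ge\ell_0$ with $4\sum_kL_k^{-1/2}\le1/10$. If
\begin{equation}\label{empty}
\rho\le\min(\rho_1,\pi^{-1}L_0^{-1002}),
\end{equation}
then a disc of radius $L_0$ is empty with probability at least $1-L_0^{-1000}$. Hence $\mathcal P(E,L_0,1)$ holds for all $E$. By Propositions \ref{prop_step} and \ref{prop_loc}, $H$ is localized in $I$ with rate $3/20$. In the original units this rate is $(3/20)(B/2)^{1/2}\ge\sqrt B/10$.

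It remains to treat large $B$ in (i). After scaling, the intensity is $2\rho/B$, and the couplings are shifted by $b=(4\pi)^{-1}\log(B/2)$. The H\"older constant of $\nu$ is unchanged. In Propositions \ref{prop_LL} and \ref{prop_step}, the tail of $\nu$ enters only through the probability that $|\alpha_\gamma|>e^{\ell/2}$. For the shifted law, this is at most $Ce^{-\tau\ell/2}$ with $C$ independent of $B$, provided $e^{\ell/2}\ge2|b|$. So we may take $L_0=O(\log\log B)$. Then (\ref{empty}) holds for the intensity $2\rho/B$ when $B$ is large.
\end{proof}

\section{Appendix}
\subsection{A lower bound for bounded holomorphic functions}
We used the following elementary form of Cartan's estimate.

\begin{lemma}\label{lem_cartan}
Let $F$ be holomorphic in the unit disc, with $|F|\le1$ and $|F(0)|\ge e^{-T}$. Let $0<\delta,\epsilon<1/2$. There are at most $2T/\delta$ points such that
\[
\log|F(z)|\ge-CT\delta^{-2}\log(1/\epsilon)
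\]
whenever $|z|\le1-\delta$ and $z$ is at distance at least $\epsilon$ from these points. The constant $C$ is absolute.
\end{lemma}
\begin{proof}
Write $F=g\prod_kb_k$, where $b_k$ is the Blaschke factor of the zero $a_k$, and $g$ is zero-free with $|g|\le1$. Then $|g(0)|\ge e^{-T}$ and $\sum_k(1-|a_k|)\le T$. Harnack's inequality gives $-\log|g(z)|\le2T/\delta$.

We take as exceptional points the zeros with $|a_k|\le1-\delta/2$. There are at most $2T/\delta$ of them, and each satisfies $|b_k(z)|\ge\epsilon/2$. For the other zeros, $|z-a_k|\ge\delta/2$, and
\[
-\log|b_k(z)|=\frac12\log\Bigl(1+\frac{(1-|a_k|^2)(1-|z|^2)}{|z-a_k|^2}\Bigr)\le\frac{4(1-|a_k|)}{\delta^2}.
\]
Adding these bounds proves the lemma.
\end{proof}

\end{document}
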